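\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\Delta}

\title[Constancy of sums of binary Hermitian forms]
{A short proof of Karabulut's theorem on sums of binary Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E39; Secondary 11F67}
\keywords{Binary Hermitian forms, Euclidean imaginary quadratic fields,
functional equations.}

\begin{document}

\begin{abstract}
Karabulut proved that certain sums of powers of binary Hermitian forms over a
Euclidean imaginary quadratic field are constant on $\CC$. We give a short,
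self-contained proof of all cases of this theorem. It uses no continued
fractions, no density argument and no relations in Bianchi groups. One
contraction inequality shows that the sums are bounded, and their rotational
symmetries force the polynomial that obstructs constancy to vanish. The same
inequality shows that the sums are continuous for every odd exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a positive non-square discriminant and a real number $x$. Zagier \cite{Za}
considered the integral quadratic polynomials of that discriminant which are
negative at infinity and positive at $x$. He found that the sum of their values
at $x$, and also the sum of the cubes of these values, is independent of $x$.

Karabulut \cite{Ka} discovered a Hermitian counterpart. For
$d\in\{1,2,3,7,11\}$, write $\OO_d$ for the ring of integers of
$K=\mathbb{Q}(\sqrt{-d})$. Fix a positive integer $\D$ outside the set
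$\{|b|^2:b\in\OO_d\}$, and denote by $\HH$ the set of functions
\[
h(z)=a|z|^2+bz+\bar b\bar z+c,\qquad
a,c\in\ZZ,\quad b\in\OO_d,\quad |b|^2-ac=\D .
\]
With $t_+=\max(t,0)$, put, for odd $k\geq1$ and $z\in\CC$,
\begin{equation}\label{defH}
H_{k,\D}(z):=\sum_{h\in\HH,\ a<0}h(z)_+^k .
\end{equation}
The main result of \cite{Ka} is the following.

\begin{thm}[Karabulut {\cite[Theorem 1.2]{Ka}}]\label{main}
Suppose that
\begin{enumerate}
\item $k=1$ and $d=1,2,3,7,11$, or
\item $k=3$ and $d=1,3,7$, or
\item $k=5$ and $d=3$.
\end{enumerate}
Then at every $z\in\CC$ the series \eqref{defH} converges to
\[
\alpha_{k,\D}:=H_{k,\D}(0)=\sum_{b\in\OO_d,\ |b|^2<\D}\sigma_k(\D-|b|^2),
\]
where $\sigma_k(n)$ is the sum of the $k$-th powers of the positive divisors
of $n$.
\end{thm}

The original proof has three parts. First, $H_{k,\D}$ is periodic and
transforms under $z\mapsto1/z$ with a polynomial error term. Second, this
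polynomial is determined. For $k=3,5$ that is done by a multinomial expansion
and by cocycle relations for $\mathbf{PSL}(2,\OO_d)$, one of them special to
$d=7$. The Euclidean algorithm then gives the theorem for $z\in K$. Third, the
result is carried from $K$ to $\CC$ by continuity. For $k=1$ this rests on a
description of the summands by complex continued fractions, modelled on the
work of Bengoechea \cite{Be} in the real case.

We keep the first part and replace the other two by two observations.

The first, in Section \ref{sec:bounded}, is that the sum of the $n$ largest
terms of \eqref{defH} is trivially bounded and still satisfies the inversion
formula as an inequality. Its supremum $M$ therefore obeys
$M\leq C+\frac{15}{16}M$ with $C$ independent of $n$. This bounds $H_{k,\D}$ on
all of $\CC$ at once, with no distinction between $k=1$ and $k>1$.

The second, in Section \ref{sec:constant}, concerns the polynomial $Q$ whose
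vanishing is equivalent to constancy. If $\lambda$ divides $1-u$ for a unit
$u\neq1$, then $H_{k,\D}$ is invariant under a rotation about $1/\lambda$, and
this makes $1/\lambda$ a critical point of $Q$. In each case of Theorem
\ref{main} the polynomial $Q$ has at most two unknown coefficients, and two
critical points show that they are zero.

Continuity plays no role in this proof. It follows from the same inequality,
however, and Section \ref{sec:continuous} gives the few lines needed to recover
the following result.

\begin{thm}[Karabulut {\cite[Theorem 1.3]{Ka}}]\label{cont}
For each of the five values of $d$ and each odd $k\geq1$, the function
$H_{k,\D}$ is continuous on $\CC$.
\end{thm}

Let us indicate what is borrowed. Propositions \ref{sym} and \ref{inv}, and the
idea of subtracting $\alpha_{k,\D}$, are from \cite{Ka} and go back to
\cite{Za}; we reprove what we use. Viewing a functional equation of this shape
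as a contraction is a familiar device, for instance in the theory of Brjuno
functions \cite{MMY}. For Zagier's sums on the real line, Bettin and Drappeau
\cite{BD} and, recently, Grozev and Safaei \cite{GS} obtain regularity by
iterating the functional equation along continued fractions. The argument of
\cite{GS} is the closest to Sections \ref{sec:bounded} and
\ref{sec:continuous}. It first bounds the sum at rational points and then
reaches the irrational ones by a positivity argument of Zagier. To our
knowledge, the truncation in Proposition \ref{bounded} and the use of critical
points in Lemma \ref{critical} are new in this setting.

\section{Symmetries and Boundedness of $H_{k,\D}$}\label{sec:bounded}

\subsection{Preliminaries}
From now on $k\geq1$ is odd, and we abbreviate $H=H_{k,\D}$ and
$\alpha=\alpha_{k,\D}$. Until Proposition \ref{bounded} is proved, $H$ is
allowed to take the value $+\infty$. \emph{Periodic} means invariant under
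translation by $\OO_d$. The next lemma takes the place of the Euclidean
algorithm.

\begin{lem}\label{contraction}
Let $F:\CC\to[0,\infty)$ be bounded and periodic. Suppose that, for some
constant $C$,
\[
F(0)\leq C\qquad\text{and}\qquad
F(z)\leq C+|z|^{2k}F(1/z)\quad(z\neq0).
\]
Then $F\leq16C$. In particular, $F=0$ if $C=0$.
\end{lem}

\begin{proof}
The lattice $\OO_d$ consists of horizontal rows of points with spacing $1$.
Consecutive rows are at distance $\sqrt d$ for $d=1,2$ and $\sqrt d/2$ for
$d=3,7,11$, hence at distance at most $\sqrt{11}/2$. So every point of $\CC$ is
congruent modulo $\OO_d$ to some $z$ with
$|z|^2\leq\frac14+\frac{11}{16}=\frac{15}{16}$. Taking the supremum over these
$z$ gives $\sup F\leq C+\frac{15}{16}\sup F$.
\end{proof}

\subsection{Sums over $\HH$}
We write $h=[a,b,c]$. Since $\D$ is not a norm, $ac\neq0$ for all $h\in\HH$.
Only finitely many $h$ have $ac<0$, because for these $|b|^2+|ac|=\D$.
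Completing the square gives
\begin{equation}\label{square}
a\,h(z)=|az+\bar b|^2-\D ,
\end{equation}
so that $h(z)\leq\D$ whenever $a<0$. Finally, $h^*:=[c,\bar b,a]$ defines an
involution of $\HH$, and
\begin{equation}\label{star}
h(z)=|z|^2h^*(1/z)\qquad(z\neq0).
\end{equation}

\begin{prop}\label{sym}
For $\lambda\in\OO_d$ and a unit $u$ of $\OO_d$, the substitutions
$z\mapsto uz+\lambda$ and $z\mapsto\bar z$ permute the forms in $\HH$ with
$a<0$. Hence $H(uz+\lambda)=H(\bar z)=H(z)$.
\end{prop}

\begin{proof}
They send $[a,b,c]$ to $[a,u(b+a\bar\lambda),h(\lambda)]$ and $[a,\bar b,c]$
respectively. Both lie in $\HH$, the first by \eqref{square}, and the inverse
substitutions are of the same kind.
\end{proof}

\begin{prop}\label{bounded}
The series $H$ converges everywhere and is bounded on $\CC$.
\end{prop}

\begin{proof}
Let $F_n(z)$ be the supremum of all sums of at most $n$ terms of the series
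\eqref{defH}. Then $0\leq F_n\leq n\D^k$, and $F_n$ is periodic by Proposition
\ref{sym}. Put $C=\D^k\cdot\#\{h\in\HH:a<0<c\}$.

Consider a sum of at most $n$ terms. Those with $c>0$ contribute at most $C$.
A term with $c<0$ vanishes at $z=0$, and for $z\neq0$ it equals
$|z|^{2k}h^*(1/z)_+^k$ by \eqref{star}. Here $h^*$ has leading coefficient
$c<0$, so the numbers $h^*(1/z)_+^k$ are at most $n$ terms of the series
$H(1/z)$, indexed by distinct forms. Therefore
\[
F_n(0)\leq C,\qquad F_n(z)\leq C+|z|^{2k}F_n(1/z)\quad(z\neq0).
\]
Lemma \ref{contraction} gives $F_n\leq16C$ for all $n$, and so $H\leq16C$.
\end{proof}

\begin{prop}\label{inv}
For $z\neq0$ we have
\[
H(z)-|z|^{2k}H(1/z)=\sum_{h\in\HH,\ a<0<c}h(z)^k .
\]
\end{prop}

\begin{proof}
By \eqref{star}, $|z|^{2k}H(1/z)=\sum_{c<0}h(z)_+^k$. The forms with $a$ and
$c$ both negative cancel in the difference, which leaves
\[
\sum_{a<0<c}h(z)_+^k-\sum_{c<0<a}h(z)_+^k
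=\sum_{a<0<c}\Bigl(h(z)_+^k-\bigl(-h(z)\bigr)_+^k\Bigr).
\]
As $k$ is odd, $t_+^k-(-t)_+^k=t^k$ for all real $t$.
\end{proof}

\section{Constancy of $H_{k,\D}$}\label{sec:constant}

\subsection{The polynomial $Q$}
We have $\alpha=H(0)=\sum_{a<0<c}c^k$, and grouping the forms according to $b$
gives the divisor sum in Theorem \ref{main}. Define
\[
G(z):=H(z)-\alpha,\qquad
Q(z):=\sum_{a<0<c}h(z)^k-\alpha\bigl(1-|z|^{2k}\bigr).
\]
Then $G$ is bounded and has the symmetries of Proposition \ref{sym}, while $Q$
is a real polynomial of degree at most $2k$ in $x,y$, where $z=x+iy$. We have
$G(0)=Q(0)=0$, and Proposition \ref{inv} becomes
\begin{equation}\label{FE}
G(z)=Q(z)+|z|^{2k}G(1/z)\qquad(z\neq0).
\end{equation}
If $Q=0$, then Lemma \ref{contraction} with $F=|G|$ and $C=0$ gives $H=\alpha$.
\emph{So Theorem \ref{main} is reduced to showing that $Q=0$ in the three
cases listed.}

From \eqref{FE} and the symmetries of $G$ we read off, for every unit $u$,
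\[
Q(uz)=Q(\bar z)=Q(z),\qquad |z|^{2k}Q(1/\bar z)=-Q(z).
\]
Let $Q_m$ be the homogeneous part of $Q$ of degree $m$. Each $Q_m$ is invariant
under units and under conjugation, and $u=-1$ shows that $Q_m=0$ for odd $m$.
Since $1/\bar z=z/|z|^2$, the last identity says that
$Q_{2k-m}=-|z|^{2k-2m}Q_m$. As $Q_0=0$ and $k$ is odd, we obtain
\begin{equation}\label{shape}
Q(z)=\sum_{\substack{0<m<k\\ m\text{ even}}}
\bigl(1-|z|^{2k-2m}\bigr)Q_m(z).
\end{equation}
In particular $Q(w)=O(|w|^2)$ as $w\to0$. Because $G$ is bounded, \eqref{FE}
then yields
\begin{equation}\label{flat}
G(w)=O(|w|^2)\qquad(w\to0).
\end{equation}

\begin{lem}\label{critical}
Let $u\neq1$ be a unit and let $\lambda\in\OO_d$ divide $1-u$. Then the
gradient of $Q$ vanishes at $1/\lambda$. This applies in particular to every
divisor $\lambda$ of $2=1-(-1)$.
\end{lem}

\begin{proof}
Put $z_0=1/\lambda$. By \eqref{FE}, periodicity and \eqref{flat},
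\[
G(z)-Q(z)=|z|^{2k}G(1/z-\lambda)=O(|z-z_0|^2)\qquad(z\to z_0).
\]
Since $(1-u)z_0\in\OO_d$, Proposition \ref{sym} gives
\[
G(z_0+uw)=G\bigl(u(z_0+w)+(1-u)z_0\bigr)=G(z_0+w).
\]
Hence $Q(z_0+uw)-Q(z_0+w)=O(|w|^2)$ as $w\to0$. The differential of $Q$ at
$z_0$ therefore annihilates $(u-1)w$ for every $w\in\CC$, so it is zero.
\end{proof}

\subsection{The case $k=1$}
The sum \eqref{shape} is empty, so $Q=0$.

\subsection{The case $k=3$, $d=1,3,7$}
Invariance under conjugation gives $Q_2=Ax^2+By^2$ with $A,B$ real, so
\[
Q=(1-x^2-y^2)(Ax^2+By^2).
\]
At $z=1$ we have $\partial Q/\partial x=-2A$. Lemma \ref{critical} with
$\lambda=1$ thus gives $A=0$, and then $\partial Q/\partial x=-2Bxy^2$
identically. For $d=1,3,7$ respectively, take
\[
\lambda=1+i,\qquad \frac{1+\sqrt{-3}}2,\qquad \frac{1+\sqrt{-7}}2 .
\]
Each has norm $1$ or $2$ and hence divides $2$, and $xy\neq0$ at $1/\lambda$.
Lemma \ref{critical} gives $B=0$, so $Q=0$.

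\subsection{The case $k=5$, $d=3$}
The units are the sixth roots of unity, and $z^r\bar z^s$ is invariant under
them only if $6\mid r-s$. Hence $Q_2=A|z|^2$ and $Q_4=B|z|^4$, and
\eqref{shape} reads
\[
Q(z)=f(|z|^2),\qquad f(t)=A(t-t^4)+B(t^2-t^3).
\]
Apply Lemma \ref{critical} to $\lambda=1$ and to $\lambda=1-e^{2\pi i/3}$,
which has norm $3$. We get
\[
0=-f'(1)=3A+B,\qquad 0=27f'(1/3)=23A+9B .
\]
Thus $A=B=0$ and $Q=0$. This completes the proof of Theorem \ref{main}.\qed

\section{Continuity of $H_{k,\D}$}\label{sec:continuous}

\subsection{Proof of Theorem \ref{cont}}
Let $k\geq1$ be any odd integer and put
\[
F(z):=\limsup_{w\to z}|G(w)-G(z)|.
\]
This function is bounded and periodic, and $F(0)=0$ by \eqref{flat}. The
functions $Q(z)$, $|z|^{2k}$ and $1/z$ are continuous for $z\neq0$, so
\eqref{FE} gives $F(z)\leq|z|^{2k}F(1/z)$ there. By Lemma \ref{contraction},
$F=0$.\qed

\subsection{A concluding remark}
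The proof shows why $d=2$ and $d=11$ are missing from the case $k=3$: in those
two rings every divisor of $2$ lies on a coordinate axis. The argument still
gives $Q=By^2(1-|z|^2)$, but $B$ need not vanish. Indeed, from
\[
Q_2(z)=3\sum_{a<0<c}\bigl(ac^2|z|^2+c(bz+\bar b\bar z)^2\bigr)
\]
one finds $B=72$ for $(d,\D)=(2,5)$ and $B=-24$ for $(d,\D)=(11,2)$. If $H$
were constant, then $G=0$ and \eqref{FE} would give $Q=0$. So $H_{3,\D}$ is not
constant in these two examples.

\end{document}
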